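\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{qn}[defn]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title{\bf An upper bound theorem for tight triangulated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a tight triangulation of a closed $d$-manifold with total Betti number $\beta$ has at most $(d+2)\beta/2$ vertices, with equality precisely when $\beta\le 3$. In consequence, no real, complex or quaternionic projective space of projective dimension at least three has a tight triangulation. We also bound every face number of a tight manifold linearly in $\beta$. This shows that, in the upper half of the face vector, the minimality conjecture of K\"uhnel and Lutz holds up to a factor depending only on $d$. Finally, we obtain a necessary and sufficient tightness criterion for manifolds with $\beta=4$ whose two middle classes are joined by a Steenrod square. It explains the tightness of the 13-vertex triangulation of $SU(3)/SO(3)$ and proves its minimality, which was conjectured by Lutz.
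\end{abstract}

\section{Introduction}

Simplicial complexes are finite, and (co)homology has coefficients in a fixed field $\FF$. We write $f_l(X)$ for the number of $l$-dimensional faces of $X$, $\beta_l(X)$ for its Betti numbers, and $\beta(X)=\sum_l\beta_l(X)$. The sum of the reduced Betti numbers is $\widetilde\beta(X)$. For a subset $A$ of the vertex set $V$, we write $X[A]$ for the induced subcomplex on $A$, and put $\bar A=V\setminus A$ and $X-A=X[\bar A]$. We abbreviate $A\cup\{u\}$ to $Au$.

A connected complex $X$ is \emph{tight} (over $\FF$) if $H_*(X[A])\to H_*(X)$ is injective for every $A$. Tight triangulations of closed manifolds are $\FF$-orientable and 2-neighbourly \cite[Proposition 2.9]{bd}. Much of the interest in them comes from the following conjecture \cite{kl}.

\begin{conj}[K\"uhnel and Lutz]\label{KL}
If $M$ is a tight triangulation of a closed manifold, then $f_l(M)\le f_l(M')$ for all $l$ and all triangulations $M'$ of the same manifold.
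\end{conj}

Bagchi and Datta \cite{bd} proved this when the vertex links of $M$ are stacked spheres. Bagchi, Datta and Spreer \cite{bds} proved it in dimensions $\le3$.

The conjecture says that tightness forces a triangulation to be small, so it calls for \emph{upper} bounds on the face numbers of tight manifolds. Such bounds are known for special classes. K\"uhnel \cite{ku} treated $(k-1)$-connected $2k$-manifolds, Spreer \cite{sp} treated $(k-1)$-connected $(2k+1)$-manifolds, and Murai \cite{mu} treated $S^i\times S^j$ with $j>2i$. Our main result (Theorem \ref{UBT}) needs no hypothesis on the dimension, the topology or the field. It says that every tight triangulated closed $d$-manifold satisfies
\[
f_0(M)\le \frac{d+2}{2}\,\beta(M),
\]
and that equality holds if and only if $\beta(M)\le3$. Thus the extremal objects are the standard spheres and the $(3k+3)$-vertex manifolds like projective planes of \cite{bk}.

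This bound also bears on the question of which manifolds have tight triangulations, emphasised in \cite{bdss}. Among the real, complex and quaternionic projective spaces, only the lines and the planes can have one (Corollary \ref{proj}).

A second bound (Theorem \ref{faces}) controls the whole face vector. It implies that $f_l(M)\le C_d\,f_l(M')$ in Conjecture \ref{KL} for all $l\ge\lfloor d/2\rfloor$, where $C_d$ depends only on $d$. For $(k-1)$-connected manifolds of dimension $\le 2k+1$ this holds for every $l$ (Corollary \ref{approx}).

The criteria of \cite{bd} account for all but two of the tight manifolds listed there, and the minimality of those two was left open. One of them is Lutz's 13-vertex $SU(3)/SO(3)$. Theorem \ref{crit} shows that, for a class of manifolds containing this one, a triangulation is tight if and only if it attains a lower bound on $f_0$ given by a Steenrod square.

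We do not decide Conjecture \ref{KL} itself. What we prove is the approximate form above, and the exact vertex statement for the manifolds of Theorem \ref{crit}.

Several ideas are borrowed. Deleting a facet and studying what remains goes back to Brehm and K\"uhnel \cite{bk} and to Arnoux and Marin \cite{am}. The last step of Proposition \ref{extremal} is akin to the exclusion in \cite{am} of a 16-vertex $\mathbb{CP}^3$. Averaging Euler characteristics of induced subcomplexes appears in \cite{sp}, and combining such an average with Markov's inequality is the method of Nisan and Szegedy \cite{ns} for Boolean functions. Theorem \ref{crit} rests on a periodicity theorem of Yanagawa \cite{ya}.

\section{Essential complexes and Alexander duality}

Let $X$ be a complex with vertex set $V$, $|V|=n$. Its \emph{Alexander dual} is $X^*=\{\sigma\subseteq V:\bar\sigma\notin X\}$. For $\sigma\in X^*$, the link of $\sigma$ in $X^*$ is $(X-\sigma)^*$, so Alexander duality gives
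\begin{equation}\label{AD}
\widetilde H_l(\lk_{X^*}\sigma)\cong\widetilde H^{\,n-|\sigma|-3-l}(X-\sigma).
\end{equation}

A \emph{closed homology $d$-manifold} is a complex in which the link of each non-empty face $\sigma$ has the homology of $S^{d-|\sigma|}$. If such a complex $M$ is connected, then it is a pseudomanifold. If moreover $H_d(M)\ne0$, it satisfies Poincar\'e--Lefschetz duality, $H^l(M,M-A)\cong H_{d-l}(M[A])$. In particular, for a non-empty face $\sigma$,
\begin{equation}\label{punct}
H_l(M-\sigma)\to H_l(M)\text{ is bijective for } l<d,\qquad H_d(M-\sigma)=0.
\end{equation}

When $X$ is tight, we regard $H(A):=H_*(X[A])$ as a graded subspace of $H_*(X)$, with $H(\emptyset)=0$. Non-empty induced subcomplexes of $X$ are tight. A minimal non-face induces the boundary of a simplex, so a tight complex with $\widetilde\beta=0$ is a simplex.

\begin{defn}
{\rm A tight complex $X$ is \emph{essential} if $H(A)\neq H(V)$ for all $A\subsetneq V$. The \emph{weight} of a graded vector space $U$ is $w(U)=\sum_l(l+1)\dim U_l$, and $w(X):=w(H_*(X))$. If $X$ is essential and $U$ is maximal among the subspaces $H(A)$, $A\subsetneq V$, we put
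\[
\Sigma_U=\{\sigma\subseteq V : H(\bar\sigma)\supseteq U\}.
\]}
\end{defn}

The family $\Sigma_U$ is closed under taking subsets and contains a non-empty set. By the maximality of $U$, we have $H(\bar\sigma)=U$ for each non-empty $\sigma\in\Sigma_U$.

\begin{lemma}\label{peel}
Let $X$ and $U$ be as above.
\begin{enumerate}
\item[{\rm(a)}] If $\emptyset\ne\sigma\in\Sigma_U$, then $\sigma$ is a face of $X$, and
$\widetilde H_{l-|\sigma|}(\lk_X\sigma)\cong H_l(X)/U_l$ for all $l$. In particular, $|\sigma|\le l+1$ whenever $U_l\neq H_l(X)$.
\item[{\rm(b)}] If $\tau$ is a maximal member of $\Sigma_U$, then $X-\tau$ is essential or empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X'=\bigcup_{v\in\sigma}(X-v)$. This is the complex of faces not containing $\sigma$. Any intersection of some of the $X-v$ has the form $X-\sigma'$ with $\emptyset\ne\sigma'\subseteq\sigma$. Since $H(\bar\sigma')=U=H(\bar\sigma)$, we have $H_*(X-\sigma',X-\sigma)=0$. By Mayer--Vietoris, $H_*(X',X-\sigma)=0$. Hence
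\[
H_l(X,X')\cong H_l(X,X-\sigma)\cong H_l(X)/U_l,
\]
the last step by tightness. The chain complex of $(X,X')$ has as a basis the faces containing $\sigma$. It is not acyclic, so $\sigma\in X$, and it is the augmented chain complex of $\lk_X\sigma$ shifted by $|\sigma|$.

(b) If deleting a vertex $v$ from $X-\tau$ did not change the homology, then $\tau v$ would belong to $\Sigma_U$.
\end{proof}

The rest of this section is used only for Theorem \ref{crit}. A \emph{system} $E$ assigns to each $\sigma\subseteq V$ a bounded chain complex $E(\sigma)$ of finite dimensional vector spaces, with compatible chain maps $E(\sigma)\to E(\tau)$ for $\sigma\subseteq\tau$. Systems are the complexes of squarefree modules of \cite{ya}, and we work in their derived category. The shift $E[r]$ raises degrees by $r$.

If $\mathcal S\subseteq 2^V$ is order-convex, then $E|_{\mathcal S}$ is the system equal to $E$ on $\mathcal S$ and zero elsewhere. We write $\langle\mathcal S\rangle$ for the restriction to $\mathcal S$ of the constant system $\FF$. A system is \emph{locally constant} on a family of sets if its maps between members of the family are quasi-isomorphisms.

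There are two contravariant dualities:
\[
(\bA E)(\sigma)=E(\bar\sigma)^*,\qquad
(\bD E)(\sigma)=\mathrm{Tot}\bigoplus_{\tau\supseteq\sigma}E(\tau)^*[\,|\tau|-1\,].
\]
The differential of $\bD E$ includes the simplicial boundary, and its structure maps are the projections. For a complex $K$, the system $\bD\langle K\rangle$ is the dualizing complex of $K$, and its value at a face $\sigma$ is the shifted augmented chain complex of $\lk_K\sigma$. It consists of injective objects, whence
\begin{equation}\label{hom}
\mathrm{Hom}(\langle K\rangle[r],\bD\langle K\rangle)=\widetilde H_r(K).
\end{equation}
Both functors are involutions, and Yanagawa \cite[\S3]{ya} proved that $(\bD\bA)^3$ is isomorphic to a shift. To find this shift in our normalisation, put $S_0=\langle\{\emptyset\}\rangle$, $S_1=\langle 2^V\rangle$ and $S_2=\langle\{V\}\rangle$. Then $\bD\bA$ sends these to $S_1[n-1]$, $S_2[n-1]$ and $S_0[-1]$ respectively. Thus $(\bD\bA)^3\cong[2n-3]$.

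\begin{lemma}\label{three}
Suppose $3\nmid n$. Let $E$ be a system which vanishes on singletons. Suppose that $\bA E$ is isomorphic to a shift of $E$, and that some morphism $E[b]\to\bD E$ is a quasi-isomorphism at every non-empty set. Then $E(\tau)$ is acyclic for $\emptyset\neq\tau\ne V$.
\end{lemma}

\begin{proof}
The thick subcategory generated by $S_0,S_1,S_2$ is stable under $\bA$ and $\bD$. In the quotient by it, $\bD\bA E\cong E[r]$ for some $r$. So $E[3r]\cong E[2n-3]$ there, and $3r\ne 2n-3$. Fix $v\in\tau$. The functor taking a system to the cone of its map from $\{v\}$ to $\tau$ kills $S_0,S_1,S_2$, so it factors through the quotient. It takes $E$ to $E(\tau)$. Thus the bounded complex $E(\tau)$ is quasi-isomorphic to a non-trivial shift of itself, and is acyclic.
\end{proof}

\section{The main results}

\begin{prop}\label{weight}
Every essential complex $X$ satisfies $f_0(X)\le w(X)$.
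\end{prop}

\begin{proof}
Choose $U$, a maximal $\tau\in\Sigma_U$, and a degree $l$ with $U_l\ne H_l(X)$. By Lemma \ref{peel} and induction on $f_0$,
\begin{equation}\label{step}
|\tau|\le l+1\le w(X)-w(U),\qquad f_0(X-\tau)\le w(U).
\end{equation}
Add these inequalities.
\end{proof}

Call an essential complex \emph{extremal} if $f_0(X)=w(X)$.

\begin{prop}\label{extremal}
An extremal complex $X$ has $\beta(X)\le3$.
\end{prop}

\begin{proof}
Let $X$ be extremal with $\beta=\beta(X)\geq 2$. Fix $U$ and write $\Sigma=\Sigma_U$. Equality holds throughout (\ref{step}) for every maximal $\tau\in\Sigma$. Hence $H_*(X)/U$ is one-dimensional, in some degree $l$. Also $\Sigma$ is pure of dimension $l$, and $X-\tau$ is extremal with total Betti number $\beta-1$. As $U\supseteq H_0(X)$, we have $l\ge1$. It therefore suffices to rule out $\beta=4$.

If $\beta=2$, then a minimal non-face carries all the homology of $X$. Since $X$ is essential, $X$ is then the boundary of a simplex. From now on let $\beta\in\{3,4\}$.

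\smallskip
\noindent\emph{Step 1: each $\rho\in\Sigma$ with $|\rho|=l$ lies in an even number of facets of $\Sigma$.}
Call a vertex $u\notin\rho$ \emph{special} if $\rho u\in\Sigma$, and put $T=(X-\rho)^*$. For $\sigma\in T$, the complex $X-(\rho\cup\sigma)$ is not a simplex. So (\ref{AD}) gives
\[
1\le\widetilde\beta(\lk_T\sigma)=\widetilde\beta\bigl(X-(\rho\cup\sigma)\bigr)\le\beta-2.
\]
Equality holds on the right exactly when $\rho\cup\sigma\in\Sigma$, that is, when $\sigma$ is empty or a special vertex. Every special vertex is a vertex of $T$.

If $\beta=3$, it follows that $T$ is the discrete set of special vertices. Since $\widetilde\beta(T)=1$, there are two of them.

If $\beta=4$, we count faces modulo 2, including the empty face. The number of faces of any complex is congruent to its $\widetilde\beta$. So $T$ has an even number of faces, and $\lk_T\sigma$ has an odd number of faces unless $\sigma$ is empty or special. On the other hand,
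\[
\sum_{\sigma\in T}\#(\lk_T\sigma)=\sum_{\tau\in T}2^{|\tau|}
\]
is odd. So the number of non-empty, non-special faces of $T$ is odd. The number of all non-empty faces is odd too. Hence the number of special vertices is even.

\smallskip
\noindent\emph{Step 2: $X=\Sigma$.}
By Lemma \ref{peel}(a), $\lk_X\sigma$ has the homology of $S^{l-|\sigma|}$ for each non-empty $\sigma\in\Sigma$. We show that $\lk_X\sigma=\lk_\Sigma\sigma$ for all $\sigma\in\Sigma$, by downward induction on $|\sigma|$.

If $|\sigma|=l+1$, both links are $\{\emptyset\}$. Otherwise, the induction hypothesis shows that each vertex of $\lk_\Sigma\sigma$ has the same star in the two links. So $\lk_\Sigma\sigma$ is a non-empty union of components of $\lk_X\sigma$. If $|\sigma|=l$, the latter has two components, and Step 1 shows that both occur. If $|\sigma|<l$, it is connected; this includes the case $\sigma=\emptyset$, which gives $X=\Sigma$.

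Thus $X$ is a connected closed homology $l$-manifold with $H_l(X)\ne0$.

\smallskip
\noindent\emph{Step 3: the case $\beta=3$.}
By Poincar\'e duality, $l=2k$ and the homology lies in degrees $0,k,2k$. For $\emptyset\ne\sigma\ne V$, the space $H(\bar\sigma)$ has no part of degree $2k$. So it contains $U$ if and only if $X-\sigma$ is not a simplex. Since $X=\Sigma$, we get the complementarity relation
\begin{equation}\label{compl}
\sigma\in X\iff\bar\sigma\notin X\qquad(\sigma\subseteq V).
\end{equation}

We claim that no transposition $(a\,c)$ is an automorphism of $X$. Suppose it is. If a facet $G$ contains $a$ but not $c$, then the other facet through $G\setminus\{a\}$ is $(G\setminus\{a\})c$. The same holds with $a$ and $c$ interchanged. So the set of facets meeting $\{a,c\}$ is closed under adjacency, and hence contains all facets. Then $X$ is the union of two vertex stars, and all products of cohomology classes of positive degree vanish. This contradicts Poincar\'e duality in degree $k$.

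\smallskip
\noindent\emph{Step 4: the case $\beta=4$.}
For every facet $F$ of $X=\Sigma$, the complex $X-F$ is as in Step 3. So the homology of $X$ lies in degrees $0,k,2k,l$. Duality gives $l=3k$, and therefore $f_0(X)=w(X)=6k+4$.

Let $\rho$ be a face of codimension one with link $\{u,u'\}$, and put $B=V\setminus\rho uu'$. Apply (\ref{compl}) to $X[Bu]$ and to $X[Bu']$. For $\alpha\subseteq B$ we get
\begin{equation}\label{twin}
\alpha u\in X\iff B\setminus\alpha\notin X\iff\alpha u'\in X.
\end{equation}

Now let $\eta$ be a face of codimension two. Suppose that its link is a cycle of length at least five, with consecutive vertices $a,b,c,p,q$. Put $P=X-\eta pq$. By (\ref{twin}) for $\rho=\eta b$, the transposition $(a\,c)$ is an automorphism of $P-b$. By (\ref{compl}) for $P$, it is an automorphism of $P$. This contradicts Step 3. So all links of faces of codimension two have length 3 or 4.

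For a facet $F$, let $W(F)$ be the union of $F$ and the facets adjacent to it. Then $|W(F)|\le2(3k+1)$. Let $F'$ be adjacent to $F$, and let $F''$ be adjacent to $F'$ and distinct from $F$. These three facets correspond to three consecutive edges in the link of a face $\eta$ of codimension two. That link has at most four vertices, so they all lie in $W(F)$. Hence $W(F')\subseteq W(F)$. Since $X$ is a pseudomanifold, $W(F)=V$. This gives $6k+4\le 6k+2$, which is absurd.
\end{proof}

\begin{theo}[An upper bound theorem for tight manifolds]\label{UBT}
Let $M$ be a tight triangulation of a closed $d$-manifold, $d\geq1$. Then
\[
f_0(M)\le\frac{d+2}{2}\,\beta(M),
\]
with equality if and only if $\beta(M)\le 3$.
\end{theo}

\begin{proof}
Since $M$ is $\FF$-orientable, (\ref{punct}) shows that it is essential. Poincar\'e duality gives $w(M)=(d+2)\beta(M)/2$. So the inequality is Proposition \ref{weight}. It is strict for $\beta(M)\geq 4$ by Proposition \ref{extremal}.

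If $\beta(M)=2$, equality holds because $f_0(M)\geq d+2$. If $\beta(M)=3$, then $d=2k$, and $H_k(M-F)\ne0$ for any facet $F$. So $f_0(M)\geq(d+1)+(k+2)=3(d+2)/2$.
\end{proof}

\begin{cor}\label{proj}
For $r\ge3$, none of $\mathbb{RP}^r$, $\mathbb{CP}^r$, $\mathbb{HP}^r$ has a triangulation which is tight over any field.
\end{cor}

\begin{proof}
We recall the lower bound of \cite{am}. Let $x\in H^k(X;\mathbb Z_2)$, $k\geq1$, satisfy $x^t\ne0$ with $t\geq1$. Then $X$ has a face $\sigma$ of dimension $tk$. The space $|X|$ is covered by two open sets which deformation retract onto $\sigma$ and $X-\sigma$. As $x$ vanishes on $\sigma$, the class $x^{t-1}$ is non-zero on $X-\sigma$.

By induction, a triangulation of one of our spaces, of dimension $d=rk$, has at least $\sum_{t=0}^r(tk+1)=(d+2)(r+1)/2$ vertices. Over any field, $\beta\le r+1$. So a tight triangulation would attain equality in Theorem \ref{UBT} with $\beta=r+1\geq4$.
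\end{proof}

When $\beta$ is large compared to $d$, the following bound is stronger.

\begin{theo}[An upper bound for the face vector]\label{faces}
A tight complex $M$ of dimension $d$ satisfies, for $0\le l\le d$,
\[
f_l(M)\le 2\cdot4^l\,\frac{d+1}{d+l+2}\binom{d+l+2}{2l+2}\,\beta(M).
\]
In particular, $f_d(M)\le4^d\beta(M)$ and $\binom{f_0(M)}{2}\le\frac13\,d(d+1)^2(d+2)\,\beta(M)$.
\end{theo}

\begin{proof}
Form a random set $A$ by including each vertex independently with probability $p$. The expected Euler characteristic of $M[A]$ is the polynomial
\[
\varphi(p)=\sum_{l=0}^d(-1)^lf_l(M)\,p^{l+1}.
\]
By tightness, every $\chi(M[A])$ lies between $-\sum_{l\text{ odd}}\beta_l(M)$ and $\sum_{l\text{ even}}\beta_l(M)$. So $\varphi$ maps $[0,1]$ into an interval of length $\beta(M)$.

V.~Markov's inequality \cite{ri} says that if a polynomial of degree $\le N$ is bounded by 1 in absolute value on $[-1,1]$, then its $r$-th derivative is bounded there by $\prod_{t=0}^{r-1}(N^2-t^2)/(2t+1)$. Rescale $\varphi$, and take $N=d+1$ and $r=l+1$. This gives
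\[
f_l(M)=\frac{|\varphi^{(r)}(0)|}{r!}\le\frac{\beta(M)}2\cdot\frac{2^r}{r!}\prod_{t=0}^{r-1}\frac{N^2-t^2}{2t+1}
=\frac{\beta(M)}{2}\cdot 4^r\,\frac{N}{N+r}\binom{N+r}{2r}.
\]
The last two assertions are the cases $l=d$ and $l=1$, since $M$ is 2-neighbourly.
\end{proof}

\begin{cor}[Approximate minimality]\label{approx}
Let $M$ be a tight triangulation of a closed $d$-manifold, and let $M'$ be any triangulation of the same manifold. Let $q$ be the largest index $\le d/2$ with $\beta_q\neq0$. There is a constant $C_d$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item[{\rm(a)}] $f_l(M)\le C_d\,f_l(M')$ for $q\le l\le d$.
\item[{\rm(b)}] If $\beta_t=0$ for $0<t<q$, then $f_l(M)\le C_d\,f_l(M')$ for all $l$.
\item[{\rm(c)}] If $\beta(M)\geq3$, then $f_0(M)\le\frac13\beta(M)\,f_0(M')$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Every face of $M'$ of dimension $\le l$ lies in an $l$-face. So Poincar\'e duality gives $\beta(M)\le2\sum_{t\le q}f_t(M')\le2^{l+2}f_l(M')$. Apply Theorem \ref{faces}.

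(b) Let $l<q$. Minimal non-faces of $M$ have at least $q+2$ vertices, so $f_q(M)=\binom{f_0(M)}{q+1}$. By the Kruskal--Katona theorem, $f_q(M')\le f_l(M')^{(q+1)/(l+1)}$. Part (a) now bounds $f_0(M)^{l+1}$, and hence $f_l(M)$, by a constant multiple of $f_l(M')$.

(c) There is a $t$ with $d/2\le t<d$ and $\beta_t\ne0$. Deleting a facet of $M'$ and using (\ref{punct}), we get $f_0(M')\geq(d+1)+(t+2)\geq3(d+2)/2$. Apply Theorem \ref{UBT}.
\end{proof}

We next treat a class of manifolds for which the vertex number of a tight triangulation can be determined exactly.

\begin{theo}[A criterion for tightness]\label{crit}
Let $\FF=\mathbb Z_2$, and let $M$ be an $n$-vertex triangulation of a connected closed $d$-manifold. Suppose $H^*(M)$ has a basis $1,x,y,xy$ with $0<\deg x=i<\deg y=j$ and $\Sq^{j-i}x=y$. Then $n\geq3j+4$, and $M$ is tight if and only if $n=3j+4$. In particular, every tight triangulation of such a manifold is vertex-minimal.
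\end{theo}

\begin{proof}
Put $s=j-i$ and $Q=M^*$. Fix a facet $F$ of $M$, and let $Y=(M-F)^*=\lk_QF$. By (\ref{AD}) and (\ref{punct}), the reduced cohomology of $Y$ has one generator in each of the degrees
\[
e:=n-d-4-i\qquad\text{and}\qquad e-s,
\]
and is zero otherwise.

The complexes $Y$ and $M-F$ are Spanier--Whitehead dual. Under this duality $\Sq^s$ corresponds to its conjugate \cite{th}. The conjugate agrees with $\Sq^s$ on $x$, because there is no cohomology strictly between degrees $i$ and $j$. So $\Sq^s$ is non-zero on $\widetilde H^{e-s}(Y)$, whence $e-s\geq s$. Since $d=i+j$, this says $n\geq3j+4$. Moreover $Y$ is connected, and if $n=3j+4$ then $H^*(Y)=\FF[z]/(z^3)$ with $\deg z=s$.

\smallskip
\emph{Suppose that $M$ is tight.} Tightness and duality give $\beta(M[A])+\beta(M-A)=4$ for all $A$. Let $\tau$ be a non-empty face of $Y$. Neither $F\cup\tau$ nor its complement is a face of $M$. So $M-(F\cup\tau)$ has the homology of a sphere, of dimension $t(\tau)\in\{i,j\}$. By tightness, $t(\tau)=t(\tau')$ whenever $\tau\subseteq\tau'$. As $Y$ is connected, $t$ is constant.

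By (\ref{AD}), $Y$ is then a closed homology manifold of dimension $e+i-t$. Since $H_e(Y)\ne0$, this dimension is $e$. Poincar\'e duality in $Y$ gives $e-s=s$, that is, $n=3j+4$.

\smallskip
\emph{Suppose that $n=3j+4$.} By (\ref{punct}), $M\subseteq Q$. The family
\[
\cI=Q\setminus M=\{\sigma:\sigma\notin M,\ \bar\sigma\notin M\}
\]
is order-convex and closed under complementation. Consider the system $R(\sigma)=C^*(M-\sigma)$, with $l$-cochains placed in degree $-l$. Let $\Lambda$ be the constant system spanned by $1$ and $x$. Choosing cocycles gives a map $\Lambda\to R$. Let $Z$ be its cone, and put $G=Z|_Q$ and $E=Z|_{\cI}$. We check the hypotheses of Lemma \ref{three} for $E$.

(i) \emph{$\bA E$ is a shift of $E$.} The dual-block form of Poincar\'e--Lefschetz duality identifies $C^*(M,M-\sigma)$ with $C_*(M[\sigma])[-d]$, naturally in $\sigma$. This gives an exact triangle $\bA R[-d]\to H^*(M)\to R$ with constant middle term. By the octahedral axiom, $Z$ is the cone of $\bA R[-d]\to H^*(M)/\Lambda$.

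The subspace $\Lambda$ is its own annihilator under the cup pairing, so $H^*(M)/\Lambda\cong\bA\Lambda[-d]$. A morphism to a constant system is determined by its effect on homology at $V$. Hence our morphism is a shift of $\bA(\Lambda\to R)$, and $Z\cong\bA Z[1-d]$. Now restrict to $\cI$.

(ii) \emph{$\bD G\cong G[b]$ for some $b$.} For $\sigma\ne V$, the complex $(\bD\langle Q\rangle)(\sigma)$ is a subcomplex of the acyclic complex $(\bD\langle2^V\rangle)(\sigma)$. The quotient is the shifted reduced cochain complex of $M-\sigma$. So $G$ is, up to a shift, the cone of the non-zero morphism
\[
\phi:\langle Q\rangle[n-3-i]\to\bD\langle Q\rangle
\]
given by $x$. By (\ref{hom}) and (\ref{AD}) there is only one such morphism. Hence $\bD\phi$ is a shift of $\phi$, and the claim follows.

(iii) \emph{$\bD E$ is acyclic at the non-empty faces of $M$.} Let $M^\circ$ be the family of these faces. By (\ref{punct}), the homology of $G$ on $M^\circ$ is spanned by $y$. So $G$ is a shifted constant system on $M^\circ$, and by (ii) so is $\bD G$. Also $\bD(G|_M)$ agrees on $M^\circ$ with a shift of $\bD\langle M\rangle$, which is locally constant there because $M$ is a manifold. The exact sequence
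\[
0\to E\to G\to G|_M\to0
\]
now shows that $\bD E$ is locally constant on $M^\circ$. As $M$ is connected, it suffices to check the claim at $F$.

The members of $\cI$ containing $F$ are the sets $F\cup\tau$ with $\emptyset\neq\tau\in Y$. On these, $\phi$ is a shift of the morphism from the constant sheaf of $Y$ to its dualizing complex given by the generator $[Y]$ of $H_{2s}(Y)$. Up to a shift, $(\bD E)(F)$ is dual to the cochain complex of $Y$ with coefficients in the cone of this morphism. So it is acyclic provided
\[
\cap[Y]:H^*(Y)\to H_{2s-*}(Y)
\]
is bijective. This holds because $H^*(Y)=\FF[z]/(z^3)$.

The system $\bD E$ vanishes outside $Q$ and agrees with $\bD G$ on $\cI$. By (ii) and (iii), the morphism $E[b]\cong(\bD E)|_{\cI}\to\bD E$ is therefore a quasi-isomorphism at every non-empty set. Since $n\equiv1\pmod3$, Lemma \ref{three} shows that $E$ is acyclic.

Thus $H^*(M-\sigma)$ is spanned by the restrictions of $1$ and $x$ for all $\sigma\in\cI$. If $\sigma\notin\cI$, then $\sigma$ or $\bar\sigma$ is a face, and $H^*(M)\to H^*(M-\sigma)$ is onto by (\ref{punct}) or trivially. Hence $M$ is tight.
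\end{proof}

\begin{eg}
{\rm (a) Equality in Theorem \ref{UBT} is attained by the standard spheres. It is also attained by $\mathbb{RP}^2_6$, $\mathbb{CP}^2_9$, the 15-vertex manifolds like $\mathbb{HP}^2$ (see \cite{kl}), and Gaifullin's 27-vertex manifolds like the octonionic plane \cite{ga}.

(b) For $\beta=4$, Theorem \ref{UBT} gives $f_0\le2d+3$. K\"uhnel's sphere bundles over the circle \cite{ku} attain this in every dimension $d\geq2$.

(c) The manifold $SU(3)/SO(3)$ satisfies the hypothesis of Theorem \ref{crit} with $(i,j)=(2,3)$. So it needs at least 13 vertices, and all its 13-vertex triangulations are $\mathbb Z_2$-tight. This proves \cite[Conjecture 19(g)]{lu}, and settles the minimality question of \cite{bd} for its Example 3.14(g)(ii). The other example left open there is not covered by our results.

(d) Theorem \ref{crit} also applies to $SU(3)$, $SU(6)/Sp(3)$ and $E_6/F_4$, with $(i,j)=(3,5)$, $(5,9)$ and $(9,17)$. They need at least 19, 31 and 55 vertices respectively, and a triangulation of one of them is $\mathbb Z_2$-tight exactly when it has that many.}
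\end{eg}

\begin{qn}
{\rm Is there a 19-vertex triangulation of $SU(3)$?}
\end{qn}

Theorems \ref{UBT} and \ref{faces} bound $f_0$ by constant multiples of $d\beta$ and $d^2\sqrt\beta$. The tight manifolds with stacked vertex links have about $d\sqrt{\beta/2}$ vertices when $\beta$ is large, and they attain equality in the following inequality. By Theorem \ref{UBT}, the inequality holds whenever $\beta\le4$.

\begin{qn}
{\rm Does every tight triangulation of a closed $d$-manifold, $d\geq 2$, satisfy
\[
\binom{f_0-d-1}{2}\le\binom{d+2}{2}\,\frac{\beta-2}{2}\ ?
\]}
\end{qn}

{\small
\begin{thebibliography}{99}

\bibitem{am} P. Arnoux, A. Marin, The K\"uhnel triangulation of the complex projective plane from the view point of complex crystallography II, \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} 45 (1991), 167--244.

\bibitem{bd} B. Bagchi, B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, arXiv:1207.5599.

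\bibitem{bds} B. Bagchi, B. Datta, J. Spreer, A characterization of tightly triangulated 3-manifolds, arXiv:1601.00065.

\bibitem{bk} U. Brehm, W. K\"uhnel, Combinatorial manifolds with few vertices, \emph{Topology} 26 (1987), 465--473.

\bibitem{bdss} B. A. Burton, B. Datta, N. Singh, J. Spreer, A construction principle for tight and minimal triangulations of manifolds, arXiv:1511.04500.

\bibitem{ga} A. A. Gaifullin, 634 vertex-transitive and more than $10^{103}$ non-vertex-transitive 27-vertex triangulations of manifolds like the octonionic projective plane, \emph{Izv. Math.} 88 (2024).

\bibitem{ku} W. K\"uhnel, \emph{Tight Polyhedral Submanifolds and Tight Triangulations}, Lecture Notes in Math. 1612, Springer, 1995.

\bibitem{kl} W. K\"uhnel, F. H. Lutz, A census of tight triangulations, \emph{Period. Math. Hungar.} 39 (1999), 161--183.

\bibitem{lu} F. H. Lutz, Triangulated manifolds with few vertices: combinatorial manifolds, arXiv:math/0506372.

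\bibitem{mu} S. Murai, Tight combinatorial manifolds and graded Betti numbers, \emph{Collect. Math.} 66 (2015), 367--386.

\bibitem{ns} N. Nisan, M. Szegedy, On the degree of Boolean functions as real polynomials, \emph{Comput. Complexity} 4 (1994), 301--313.

\bibitem{ri} T. J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, 1990.

\bibitem{sp} J. Spreer, A necessary condition for the tightness of odd-dimensional combinatorial manifolds, arXiv:1405.5962.

\bibitem{th} R. Thom, Espaces fibr\'es en sph\`eres et carr\'es de Steenrod, \emph{Ann. Sci. \'Ecole Norm. Sup.} 69 (1952), 109--182.

\bibitem{ya} K. Yanagawa, Derived category of squarefree modules and local cohomology with monomial ideal support, arXiv:math/0303110.

\end{thebibliography}
}

\end{document}
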